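\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\Pr{{\sf P}}
\def\E{{\sf E}}
\def\eps{\varepsilon}
\def\PP{\mathcal{P}}\def\QQ{\mathcal{Q}}\def\TT{\mathcal{T}}
\def\CC{\mathcal{C}}\def\FF{\mathcal{F}}\def\HH{\mathcal{H}}
\def\Gbb{\mathbb{G}}\def\N{\mathbb{N}}
\def\xb{\mathbf{x}}\def\yb{\mathbf{y}}
\def\tv{d_{\rm tv}}

\title{\bf Nondeterministic property testing\\ with arbitrary certificates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lov\'asz and Vesztergombi proved that a property of dense graphs is
testable if it can be verified by sampling with the help of a coloring
of the nodes and edges by a fixed number of colors. They asked whether
the colors can be replaced by points of a compact space. We prove that
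no restriction on the certificate is needed: it may label tuples of
any length by elements of any set. The same holds for hypergraphs
decorated from a metric space, exactly when this space is totally
bounded. We also characterize the properties that can be verified when
a prover and a refuter supply such certificates in turn, for every
number of moves.
\end{abstract}

\section{Introduction}

The {\it edit distance} $d_1(G,\PP)$ of a graph $G$ from a graph
property $\PP$ is the least fraction of pairs of nodes that must be
changed to reach a member of $\PP$ (it is infinite if $\PP$ has no
member of this size). Let $\Gbb(r,G)$ be the subgraph induced by $r$
distinct random nodes. As in \cite{LV}, we call $\PP$ {\it testable}
if some property $\TT$ satisfies these two conditions:

\begin{itemize}
\item $\Pr(\Gbb(r,G)\in\TT)\ge2/3$ whenever $G\in\PP$ and
$1\le r\le|V(G)|$;

\item for each $\eps>0$ there is an $r_\eps$ such that
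$\Pr(\Gbb(r,G)\in\TT)\le1/3$ whenever $d_1(G,\PP)\ge\eps$ and
$r_\eps\le r\le|V(G)|$.
\end{itemize}

Graph property testing goes back to Goldreich, Goldwasser and Ron
\cite{GGR}. Lov\'asz and Vesztergombi \cite{LV} proved that $\PP$ is
testable if it arises from a testable property of $k$-colored digraphs
by forgetting the coloring. Gishboliner and Shapira \cite{GS} gave a
proof with an explicit bound on the sample size. Karpinski and Mark\'o
reduced this bound to a triple exponential \cite{KM1}, and extended the
theorem to uniform hypergraphs \cite{KM2,KM3}. For the related problem
of estimating the distance from a testable property, Carenini and Seth
\cite{CS} recently obtained a polynomial bound.

In all these results a certificate uses a fixed finite set of colors.
Many natural certificates do not: think of real weights, vectors of
unbounded dimension, or a map into an infinite graph. The concluding
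remarks of \cite{LV} ask about certificates with values in a compact
space. We show that even compactness is unnecessary.

A {\it labeling} of a finite set $V$, with an arbitrary set $\Lambda$
as its alphabet, assigns an element of $\Lambda$ to every tuple of
distinct elements of $V$. All lengths are allowed, including $0$. A
{\it certificate system} is a class $\CC$ of pairs $(G,L)$, where $G$
is a graph and $L$ is a labeling of $V(G)$ with a fixed alphabet, that
is closed under isomorphism and under restriction to subsets of nodes.
If $(G,L)\in\CC$, then $L$ is a {\it certificate} for $G$. (The class
of all pairs is one example.) A {\it verifier} picks $r$ distinct
random nodes, and accepts or rejects according to an arbitrary function
of the restriction of $(G,L)$ to them. As in \cite{LV}, it is not told
the number of nodes.

We call $\PP$ {\it verifiable} if for every $\eps>0$ there are a
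certificate system, a verifier and an integer $n_0\ge r$ such that, for
graphs $G$ with at least $n_0$ nodes,

\begin{itemize}
\item if $G\in\PP$, then some certificate for $G$ is accepted with
probability at least $2/3$;

\item if $d_1(G,\PP)\ge\eps$, then every certificate for $G$ is
accepted with probability at most $1/3$.
\end{itemize}

A property that is nondeterministically testable in the sense of
\cite{LV} is verifiable: the certificate is the colored digraph. But
now a single label may contain a complete description of a graph, and
no continuity or measurability is required of the verifier.

\begin{theorem}\label{THM:MAIN}
A graph property is verifiable if and only if it is testable.
\end{theorem}

The input can also be much more general. Fix $t\ge1$ and a metric space
$(K,\rho)$ of diameter at most $1$. A {\it $K$-graph} assigns a point
of $K$ to every $t$-tuple of distinct nodes. The edit distance of two
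$K$-graphs on the same nodes is the average $\rho$-distance of their
values, and $d_1(G,\PP)$ is the infimum over members of $\PP$. The
definitions above carry over word for word.

\begin{theorem}\label{THM:GEN}
The verifiable properties of $K$-graphs coincide with the testable ones
if and only if $K$ is totally bounded.
\end{theorem}

Theorem \ref{THM:MAIN} is the case $t=2$, $K=\{0,1\}$. Theorem
\ref{THM:GEN} contains the hypergraph theorem of \cite{KM2}. It also
contains the testability of hereditary properties, due to Alon and
Shapira \cite{AS1} for graphs, R\"odl and Schacht \cite{RSch} for
hypergraphs, and Austin and Tao \cite{AT} for finitely colored directed
hypergraphs. The papers \cite{KM2} and \cite{AT} are the closest
earlier work, and one could approach Theorem \ref{THM:MAIN} through
them, by recording the verdicts of the verifier as a new $r$-ary
relation. We prove instead a statement that does not mention
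certificates (Theorem \ref{THM:PLANT}). If two sequences of graphs have
the same limit, then a member of one can, after a few edits, be planted
in a much larger member of the other so that it looks like a uniformly
random sample. Any certificate of the large graph can then be
restricted to the small one. This argument also covers interactive
proofs with public coins (Section \ref{SEC:PAR}).

Section \ref{SEC:LIM} shows that Theorem \ref{THM:MAIN} is sharp in
three respects. In contrast with the case of finitely many colors, the
sample size of the test cannot be bounded in terms of that of the
verifier. The theorem fails if the verifier knows the number of nodes,
however slowly the alphabet grows. It also fails if the prover's
certificate is followed by one from a refuter. We determine every level
of the resulting hierarchy, which stops growing exactly at the third.

\section{Preliminaries}

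Unless stated otherwise, $K$ is totally bounded. Tuples always have
distinct entries, so an $r$-tuple of $V$ is an injection $[r]\to V$. If
$Z$ is a $K$-graph or a labeling on $V$ and $\psi:U\to V$ is an
injection, we define $Z^\psi$ on $U$ by $Z^\psi(x)=Z(\psi\circ x)$.
Thus $\Gbb(r,Z)=Z^\xb$ for a uniformly random $r$-tuple $\xb$. We write
$\tv$ for the total variation distance of distributions.

\subsection{Sampling and convergence}

Choose finite partitions of $K$, each refining the previous one, such
that the classes of the $j$-th have diameter at most $1/j$. Let
$\pi_jG$ be obtained from $G$ by replacing each value by its class in
the $j$-th partition. The {\it sampling distance} is
\[
\Delta(F,G)=\sum_{j\ge1}2^{-j}\,
\tv\bigl(\Gbb(j,\pi_jF),\Gbb(j,\pi_jG)\bigr),
\]
where a sample larger than the node set is read as a dummy symbol. A
sequence $(G_n)$ is {\it convergent} if $|V(G_n)|\to\infty$ and the
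distribution of $\Gbb(j,\pi_jG_n)$ converges for every $j$. Every
sequence with $|V(G_n)|\to\infty$ has a convergent subsequence. Two
convergent sequences are {\it equivalent} if $\Delta(F_n,G_n)\to0$.

\begin{lemma}\label{LEM:SAMPLE}
There are numbers $\eta_r\to0$ such that every $K$-graph $G$ with at
least $r$ nodes satisfies
$\Pr\bigl(\Delta(\Gbb(r,G),G)>\eta_r\bigr)\le\min(\eta_r,1/3)$.
\end{lemma}

\begin{proof}
Fix $j$ and one of the finitely many patterns on $j$ nodes. Its
frequency in $\Gbb(r,\pi_jG)$ has expectation equal to its frequency in
$\pi_jG$. The variance is $O(j^2/r)$, since two random $j$-tuples of
the sample are within $O(j^2/r)$ of two independent $j$-tuples of $G$
in total variation. So $\Delta(\Gbb(r,G),G)\to0$ in probability,
uniformly in $G$. For small $r$ take $\eta_r=1$.
\end{proof}

The following is a version of a criterion of Lov\'asz and Szegedy
\cite{LSz}.

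\begin{prop}\label{PROP:CRIT}
Suppose that $d_1(F_n,\PP)\to0$ whenever $(F_n)$ is equivalent to a
sequence of members of $\PP$. Then $\PP$ is testable.
\end{prop}

\begin{proof}
Put a $K$-graph $H$ with $r$ nodes in $\TT$ if $\Delta(H,G)\le\eta_r$
for some $G\in\PP$ with at least $r$ nodes. The first condition of
testability holds by Lemma \ref{LEM:SAMPLE}. If the second fails, then
there are $\eps>0$, $r_n\to\infty$ and $F_n$ with
$d_1(F_n,\PP)\ge\eps$ and $\Pr(\Gbb(r_n,F_n)\in\TT)>1/3$. Some outcome
of this sample lies in $\TT$ and is within $\eta_{r_n}$ of $F_n$. Hence
$\Delta(F_n,G_n)\le2\eta_{r_n}$ for some $G_n\in\PP$ with at least
$r_n$ nodes. A convergent subsequence contradicts the hypothesis.
\end{proof}

\subsection{Exchangeable colorings}

A {\it coloring of arity $s$} maps the tuples of length at most $s$ to
a finite set. For finite $K$, we regard $K$-graphs as colorings that
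are constant on tuples shorter than $t$. A random coloring $X$ of $\N$
is {\it exchangeable} if $X^\sigma$ has the same distribution as $X$
for every injection $\sigma:\N\to\N$. Let $F_n$ be colorings, possibly
random, of fixed sets whose sizes tend to infinity. We write $F_n\to X$
if, for every $r$, the sample $\Gbb(r,F_n)$ tends in distribution to
the restriction of $X$ to $[r]$. Here the randomness of $F_n$ is
included in the distribution of the sample.

We use the Aldous--Hoover theorem in the following form.

\begin{prop}\label{PROP:AH}
Let $K$ be finite, and let $(G_n)$ be a convergent sequence of
$K$-graphs. Let $\xi_e$ be independent uniform variables in $[0,1]$,
indexed by the sets $e\subset\N$ with $1\le|e|\le t$. Then there is a
measurable $g:[0,1]^{2^t-1}\to K$ such that $G_n\to X$, where
\[
X(x)=g\bigl((\xi_{x(I)})_{\emptyset\ne I\subseteq[t]}\bigr)
\]
for every $t$-tuple $x$.
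\end{prop}

Indeed, the limits of the sample distributions define an exchangeable
$X$, and \cite[Theorem 7.22]{Kal} represents it in this way with one
more variable $\xi_\emptyset$. Since the $G_n$ are not random, the
restrictions of $X$ to disjoint sets are independent. So the
conditional distribution of $X$ given $\xi_\emptyset$ is almost surely
constant, and $\xi_\emptyset$ can be fixed.

\section{Main proof}

We first transfer finite colorings from a limit to a sequence. For
graphs this is the main lemma of \cite{LV}, and a version for
hypergraphs underlies \cite{KM2}. We give a direct proof by the entropy
argument known as pinning \cite{Mon,RT}. The anchors in it resemble the
training vertices of \cite{AT}.

\begin{lemma}\label{LEM:PULL}
Let $(X,Y)$ be an exchangeable pair of colorings of $\N$, and let
$F_n\to X$. Then there are random colorings $L_n$ of $V(F_n)$, jointly
distributed with $F_n$, such that $(F_n,L_n)\to(X,Y)$.
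\end{lemma}

\begin{proof}
We use induction on the arity $s$ of $Y$, for all $X$ simultaneously.
It starts at $s=-1$, where there is nothing to color. By a diagonal
argument, it suffices to achieve an arbitrarily small limiting error
for samples of one given size $r\ge s$. Let $\eta>0$.

By exchangeability, we may regard $(X,Y)$ as defined on $\N\cup A$,
where $A$ is a set of $a$ further nodes, the {\it anchors}. For an
$s$-set $e\subset\N$, let $Y_e$ list the colors that $Y$ gives to the
orderings of $e$. Let $Z_e$ be the restriction of $(X,Y)$ to $e\cup A$
with $Y_e$ erased. The conditional entropy $h(a)=H(Y_e\mid Z_e)$ does
not depend on $e$, and it is nonnegative and nonincreasing in $a$.
Choose $a$ so that $h(a)-h(a+r)\le\eta$.

Let $e_1,\dots,e_q$ be the $s$-subsets of $[r]$. Let $B$ be the
restriction of $(X,Y)$ to $[r]\cup A$ with all the $Y_{e_i}$ erased.
Treating the nodes of $[r]\setminus e_i$ as further anchors, we get
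\[
H(Y_{e_i}\mid B,Y_{e_1},\dots,Y_{e_{i-1}})\ge h(a+r-s)\ge h(a)-\eta.
\]
By the chain rule,
\begin{equation}\label{EQ:KL}
\sum_{i=1}^qH(Y_{e_i}\mid Z_{e_i})-H(Y_{e_1},\dots,Y_{e_q}\mid B)
\le q\eta.
\end{equation}
Each $Z_{e_i}$ is a function of $B$. Define the {\it resampled
distribution} by keeping $B$ and drawing the $Y_{e_i}$ independently,
each from its conditional distribution given $Z_{e_i}$. The left side
of \eqref{EQ:KL} is the relative entropy of the true distribution of
$(B,Y_{e_1},\dots,Y_{e_q})$ with respect to the resampled one. By
Pinsker's inequality, they are within $\sqrt{q\eta}$ in total
variation.

Next we encode $B$ in colorings of $\N$. For a tuple $x$ whose length
is at most the arity of $X$, let $X^*(x)$ be the restriction of $X$ to
the entries of $x$ and the anchors. Define $Y^*(x)$ from $Y$ in the
same way, but only for tuples of length at most $s-1$. The pair
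$(X^*,Y^*)$ is exchangeable. Its restriction to $[r]$ determines $B$,
and its restriction to $e$ determines $Z_e$. This is because a tuple of
length at most $s$ either is an ordering of an $s$-subset of $\N$, or
has at most $s-1$ entries outside $A$.

Choose $a$ random anchors in $V(F_n)$, and define $F_n^*$ from $F_n$ by
the same rule (arbitrarily on tuples that contain an anchor). Then
$F_n^*\to X^*$. By induction there are colorings $L_n^*$ with
$(F_n^*,L_n^*)\to(X^*,Y^*)$.

We now define $L_n$. The colors of tuples shorter than $s$ are read off
from $L_n^*$. For each $s$-set $e\subseteq V(F_n)$, we read off a value
of $Z_e$ from $(F_n^*,L_n^*)$, and color the orderings of $e$ according
to the conditional distribution of $Y_e$ given this value,
independently for different $e$. By exchangeability, this rule does not
depend on how $e$ is listed. If the restriction of $(F_n^*,L_n^*)$ to
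$e$ has probability zero under $(X^*,Y^*)$, we color arbitrarily; this
affects an expected fraction $o(1)$ of the sets. Now
$\Gbb(r,(F_n,L_n))$ tends to the restriction of the resampled
distribution to $[r]$. So the limiting error is at most $\sqrt{q\eta}$,
where $q=\binom rs$ does not depend on $\eta$.
\end{proof}

Call a random injection $\psi:U\to V$ {\it $(r,\eta)$-uniform} if, for
a uniformly random $r$-tuple $\xb$ of $U$ independent of $\psi$, the
tuple $\psi\circ\xb$ is within $\eta$ in total variation of a uniformly
random $r$-tuple of $V$. The next theorem is the heart of the paper.
Its proof begins by expressing a hypergraph approximately through a
quasirandom coloring of its small subsets, an idea from hypergraph
regularity \cite{RSch,ESz}.

\begin{theorem}\label{THM:PLANT}
Let $(F_n)$ and $(G_n)$ be equivalent sequences of $K$-graphs, and let
$r\ge1$ and $\eta>0$. For every sufficiently large $m$, and every $n$
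sufficiently large in terms of $m$, there is an $(r,\eta)$-uniform
random injection $\psi:V(F_m)\to V(G_n)$ such that
\[
\E\,d_1(G_n^\psi,F_m)\le\eta.
\]
\end{theorem}

\begin{proof}
We may assume that $r\ge t$. Put $\alpha=\eta/6$. Applying $\pi_j$ with
$1/j\le\alpha$, we may assume that $K$ is finite. It then suffices to
find an $(r,\eta)$-uniform $\psi$ for which $G_n^\psi$ and $F_m$ differ
on an expected fraction at most $5\alpha$ of the $t$-tuples.

Take the common limit $X$ of the two sequences, represented as in
Proposition \ref{PROP:AH}. For an integer $M$, let $Y$ color each set
$e$ with $1\le|e|\le t$ by $\lceil M\xi_e\rceil$. These colors are
independent and uniform in $[M]$, so all such colorings of a $j$-set
have the same probability $p_j>0$. Approximating $g$ by a stepfunction,
we can choose $M$ and a function $\bar g$ such that
\begin{equation}\label{EQ:STEP}
\Pr\bigl(X(x)\ne\bar g(Y^x)\bigr)\le\alpha
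\end{equation}
for every $t$-tuple $x$.

Lemma \ref{LEM:PULL} gives random colorings $C_n$ and $D_n$ with
\[
(F_n,C_n)\to(X,Y),\qquad (G_n,D_n)\to(X,Y).
\]
Like $Y$, they ignore the order of a tuple, except on an expected
fraction $o(1)$ of the sets. Recoloring these, we may assume that they
are colorings of sets. We take the $C_n$ independent of the $D_n$.

Fix any $m$ so large that $\Gbb(r,(F_m,C_m))$ is within $\alpha$ in
total variation of the restriction of $(X,Y)$ to $[r]$. Write
$U=V(F_m)$, $u=|U|$, $C=C_m$ and $D=D_n$. From now on $n\to\infty$.
Given $C$ and $D$, choose $\psi$ uniformly among the injections
$U\to V(G_n)$ with $D^\psi=C$, or among all injections if there is no
such one.

To find the distribution of $\psi$, fix a value $c$ of $C$ and an
$r$-tuple $x$ of $U$. Let $\yb$ be a uniformly random $r$-tuple of
$V(G_n)$ and let $\phi:U\to V(G_n)$ be a uniformly random injection,
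independent of each other and of $D$. Consider these functions of
$(D,\yb)$:
\[
N=\Pr_\phi(D^\phi=c),\qquad
R=\Pr_\phi(D^\phi=c\mid\phi\circ x=\yb),\qquad
S=\frac{{\bf 1}(D^\yb=c^x)}{p_r}.
\]
With probability $1-o(1)$, two independent copies of $\phi$ have
disjoint images. Likewise, two independent copies conditioned on
$\phi\circ x=\yb$ have no common node outside $\yb$ with probability
$1-o(1)$. Since $D_n\to Y$, it follows that
\[
\E N=\E R\to p_u,\qquad \E N^2\to p_u^2,\qquad \E R^2\to p_u^2/p_r.
\]
Moreover, $\E S\to1$, $\E S^2\to1/p_r$ and $RS=R/p_r$. Hence
\begin{equation}\label{EQ:SECOND}
\E(N-p_u)^2\to0,\qquad \E(R-p_uS)^2\to0.
\end{equation}
In particular, $D^\psi=C$ with probability $1-o(1)$.

Given $C=c$, the distribution of $(D,\psi\circ x)$ has a density $f$
with respect to that of $(D,\yb)$, and $f=R/N$ wherever $N>0$. By
\eqref{EQ:SECOND}, $f-S\to0$ in probability. As $S$ is bounded and
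$f\ge0$, we get $\E(S-f)^+\to0$. Together with $\E f=1$ and $\E S\to1$,
this gives $\E|f-S|\to0$.

Now average over the finitely many choices of $c$ and $x$. Let $\xb$ be
a uniformly random $r$-tuple of $U$, and let $w$ be the distribution of
$C^\xb$. The density of $(D,\psi\circ\xb)$ is within $o(1)$ of
$w(D^\yb)/p_r$ in $L_1$. Summing over the colorings $b$ of $[r]$, we
obtain
\begin{equation}\label{EQ:UNIF}
\tv\bigl((D,\psi\circ\xb),(D,\yb)\bigr)
\le\frac12\sum_b|w(b)-p_r|+o(1)\le\alpha+o(1).
\end{equation}
So $\psi$ is $(r,\eta)$-uniform for large $n$.

Finally, let $\xb'$ consist of the first $t$ entries of $\xb$, and
consider the equalities
\[
F_m(\xb')=\bar g(C^{\xb'})=\bar g(D^{\psi\circ\xb'})
=G_n(\psi\circ\xb').
\]
The first fails with probability at most $2\alpha$, by \eqref{EQ:STEP}
and the choice of $m$. The second fails with probability $o(1)$. The
third fails with probability at most $2\alpha+o(1)$, by
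\eqref{EQ:STEP}, \eqref{EQ:UNIF} and $(G_n,D_n)\to(X,Y)$. The total is
at most $5\alpha$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{THM:MAIN} and \ref{THM:GEN}]
A testable property is verifiable with a one-letter alphabet.
Conversely, let $K$ be totally bounded, let $\PP$ be verifiable, and
let $0<\eps<1$. Take the corresponding $\CC$, $r$ and $n_0$. Call $G$
{\it certified} if it has a certificate that is accepted with
probability at least $2/3$.

Let $L$ be such a certificate, and let $\psi$ be an $(r,1/6)$-uniform
random injection of a set with at least $n_0$ elements into $V(G)$. The
pair $(G^\psi,L^\psi)$ always belongs to $\CC$, and the expectation of
its acceptance probability is at least $2/3-1/6=1/2$. So with
probability at least $1/4$ over $\psi$, the acceptance probability
exceeds $1/3$. Therefore
\begin{equation}\label{EQ:INHERIT}
\Pr\bigl(d_1(G^\psi,\PP)<\eps\bigr)\ge1/4.
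\end{equation}

Now let $(F_n)$ be equivalent to a sequence $(G_n)$ of certified
$K$-graphs. Apply Theorem \ref{THM:PLANT} with $\eta=\eps/6$. By
Markov's inequality, $d_1(G_n^\psi,F_m)\ge\eps$ has probability at most
$1/6$. By \eqref{EQ:INHERIT}, some outcome of $\psi$ satisfies both
$d_1(G_n^\psi,F_m)<\eps$ and $d_1(G_n^\psi,\PP)<\eps$. Hence
\begin{equation}\label{EQ:CLOSE}
d_1(F_m,\PP)<2\eps\quad\text{for all large $m$}.
\end{equation}
All large members of $\PP$ are certified and $\eps$ was arbitrary, so
Proposition \ref{PROP:CRIT} shows that $\PP$ is testable.

It remains to treat a space $K$ that is not totally bounded. It
contains points $z_{a,b}$ ($a\in\N$, $b\in\{0,1\}$) with pairwise
distances at least some $\gamma>0$. For $h:\N\to\{0,1\}$, put
$K_h=\{z_{a,h(a)}:a\in\N\}$. Let $\PP$ consist of the $K$-graphs whose
values all lie in one set $K_h$. We use $h$ as the label of the empty
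tuple, and accept if all sampled values lie in $K_h$. If
$d_1(G,\PP)\ge\eps$, then for every $h$ at least an $\eps$ fraction of
the values lie outside $K_h$. So $\PP$ is verifiable.

Given $r$, let $N=10r^{2t}$. Give each $t$-tuple of a large node set an
independent uniform index $a\in[N]$. In the first model, the tuple gets
the value $z_{a,h(a)}$, for one uniformly random $h$. In the second, it
gets $z_{a,b}$, where $b$ is a fresh random bit. The first model lies
in $\PP$. In the second, with high probability each of the $2N$ values
has frequency close to $1/(2N)$, and so the distance from $\PP$ is at
least $\gamma/3$. But samples of size $r$ from the two models can be
coupled to agree unless an index is repeated, which has probability at
most $1/10$. Thus $\PP$ is not testable.
\end{proof}

\section{Applications}

First we answer the question of \cite{LV} about decorations.

\begin{corollary}
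Let $\QQ$ be a property of graphs whose nodes, edges or longer tuples
carry decorations from an arbitrary set. Suppose that $\QQ$ is testable
with respect to some distance that is at least the edit distance of the
underlying graphs. Then the underlying graphs of the members of $\QQ$
form a testable property.
\end{corollary}

Indeed, the decoration serves as the certificate, and the test for
$\QQ$ as the verifier. Next, one-sided error is preserved.

\begin{corollary}
Suppose that the verifiers for $\PP$ can be chosen so that every large
member of $\PP$ has a certificate that is accepted with probability
$1$. Then $\PP$ is testable, with the test property of being an induced
subgraph of a member of $\PP$. In particular, every hereditary property
of $K$-graphs is testable with one-sided error.
\end{corollary}

\begin{proof}
Otherwise there are $0<\eps<1$, $r_n\to\infty$ and $F_n$ with
$d_1(F_n,\PP)\ge2\eps$ such that $\Gbb(r_n,F_n)$ passes this test with
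probability more than $1/3$. By Lemma \ref{LEM:SAMPLE}, we can choose
passing outcomes $G_n$ with $\Delta(F_n,G_n)\to0$. For large $n$, they
inherit certificates that are always accepted. Along a convergent
subsequence, this contradicts \eqref{EQ:CLOSE}. For a hereditary
property, let $\CC$ consist of its members with the constant labeling,
and let the verifier always accept.
\end{proof}

The main proof derived \eqref{EQ:INHERIT} from verifiability, and then
used only \eqref{EQ:INHERIT} and Theorem \ref{THM:PLANT}. So it also
proves the following characterization, which may be compared with those
in \cite{LSz}.

\begin{corollary}
A property $\PP$ of $K$-graphs is testable if and only if for every
$\eps>0$ there are $r$ and $\eta>0$ such that \eqref{EQ:INHERIT} holds
for every $G\in\PP$ and every $(r,\eta)$-uniform random injection of a
set with at least $1/\eta$ elements into $V(G)$.
\end{corollary}

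\section{Parameter estimation}\label{SEC:PAR}

In this section $K$ is finite, with the discrete metric. A bounded
parameter $f$ is {\it estimable} if for all $\eps,\delta>0$ there is an
$r$ such that $\Pr(|f(G)-f(\Gbb(r,G))|>\eps)<\delta$ whenever
$|V(G)|\ge r$.

A {\it game} on an input $G$ has a fixed finite sequence of moves. Each
move produces a labeling of $V(G)$ that everybody can see, and belongs
to the {\it prover}, the {\it refuter} or {\it chance}. The prover or
the refuter chooses from a prescribed hereditary class of labelings,
which has members on every finite set. Chance labels the tuples
independently, with a prescribed distribution on a countable set. At
the end a random $r$-tuple is drawn, and the payoff is a fixed
$[0,1]$-valued function of the restrictions of $G$ and of all the moves
to this tuple. The {\it value} $v(G)$ of the expected payoff is defined
by backward induction, taking suprema for the prover, infima for the
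refuter and expectations for chance. (Put $v(G)=0$ if $|V(G)|<r$.)
Games without a refuter are interactive proofs with public coins.

Replacing $G$ by $F$ changes the expected payoff of any play by at most
$r^td_1(F,G)$, so
\begin{equation}\label{EQ:LIP}
|v(F)-v(G)|\le r^td_1(F,G).
\end{equation}

\begin{theorem}\label{THM:GAME}
The value of every game without a refuter is estimable.
\end{theorem}

\begin{proof}
Let $v_i(Z)$ be the value of a position $Z$, which consists of the
input and the first $i$ moves. We claim that
$\E\,v_i(Z^\psi)\ge v_i(Z)-\eta$ for every $(r,\eta)$-uniform random
injection $\psi$ into the node set of $Z$. After the last move this
follows from the definition of uniformity. We proceed backwards. If the
prover moves next, then for every legal move $L$,
\[
\E\,v_i(Z^\psi)\ge\E\,v_{i+1}(Z^\psi,L^\psi)\ge v_{i+1}(Z,L)-\eta,
\]
and we take the supremum over $L$. If chance moves next, then for each
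$\psi$ the restriction $L^\psi$ of its move has the right distribution,
and we take the expectation over $L$. This proves the claim.

For equivalent sequences, the claim, Theorem \ref{THM:PLANT} and
\eqref{EQ:LIP} give $v(F_m)\ge v(G_n)-(r^t+1)\eta$ for all large $m$
and all $n$ large in terms of $m$. Thus
\begin{equation}\label{EQ:SEMI}
\liminf v(F_n)\ge\limsup v(G_n).
\end{equation}
By symmetry, $v(F_n)-v(G_n)\to0$. If $v$ were not estimable, then Lemma
\ref{LEM:SAMPLE} would give $K$-graphs $G_n$ and samples $F_n$ of them,
with sizes tending to infinity, such that $\Delta(F_n,G_n)\to0$ while
$|v(F_n)-v(G_n)|$ stays bounded away from $0$. A convergent subsequence
gives a contradiction.
\end{proof}

The following extends the result of \cite{LV} on parameters.

\begin{corollary}
Let $\HH$ be a hereditary class of labelings with members on every
finite set, and let $g$ be an estimable parameter of pairs $(G,L)$ with
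$L\in\HH$. Then $g'(G)=\sup_Lg(G,L)$ is estimable.
\end{corollary}

\begin{proof}
Scale $g$ into $[0,1]$. For every $\eps>0$ there is an $r$ such that
$g(G,L)$ is within $\eps$ of $\E\,g(\Gbb(r,(G,L)))$ whenever
$|V(G)|\ge r$. So on large inputs $g'$ is within $\eps$ of the value of
a game with one move. Hence $g'$ satisfies \eqref{EQ:SEMI}, which was
all that the end of the last proof used.
\end{proof}

For example, let $J$ be any bounded symmetric function on
$\Lambda\times\Lambda$. The ground state energy
\[
\sup_{\sigma:V(G)\to\Lambda}\ \binom{|V(G)|}{2}^{-1}
\sum_{uv\in E(G)}J(\sigma(u),\sigma(v))
\]
is estimable for every set $\Lambda$. This was known for finite
$\Lambda$ \cite{BCLSV} and for the semidefinite relaxation of maximum
cut \cite{BHHS}. The same holds for quantum spins in a Hilbert space of
any dimension, with a fixed bounded symmetric interaction on each edge:
label each tuple by the reduced density operator of a global state. For
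finite dimension, see \cite{Ber}.

\section{Limits of the theorem}\label{SEC:LIM}

We return to simple graphs. For an arbitrary map $\phi:V\to V(H)$, let
$H^\phi$ be the graph on $V$ in which $u$ and $v$ are adjacent if
$\phi(u)\phi(v)\in E(H)$.

\subsection{The sample size and the number of nodes}

The next constructions borrow the use of odd cycles from \cite{AS2} and
of blow-ups from \cite{GKNR}.

\begin{prop}\label{PROP:NOBOUND}
{\rm (a)} For every function $q:(0,1)\to\N$ there is a property $\PP$
that is verifiable with samples of $O(1/\eps)$ nodes, but for
arbitrarily small values of $\eps$, samples of $q(\eps)$ nodes cannot
distinguish its members from graphs at distance at least $\eps$.

{\rm (b)} Let $k(n)\to\infty$. If the verifier may depend on the number
$n$ of nodes, then some property that is not testable can be verified
with samples of $O(1/\eps)$ nodes and node colorings with $k(n)$
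colors.
\end{prop}

\begin{proof}
(a) For odd $\ell\ge3$, define a random graph $R_{\ell,n}$ on $[n]$ as
follows. Assign independent uniform residues modulo $\ell$ to the
nodes, and join nodes with consecutive residues independently with
probability $1/2$. There are $\eps_\ell>0$, depending only on $\ell$
and tending to $0$, such that with high probability as $n\to\infty$,
the graph $R_{\ell,n}$ has distance at least $\eps_\ell$

\begin{itemize}
\item from every graph without an $\ell$-cycle, and
\item from every graph $H^\phi$, where $H$ is any fixed graph.
\end{itemize}

\noindent
For the first statement, note that there are $\Omega_\ell(n^\ell)$
cycles of length $\ell$, and each edge lies in at most $n^{\ell-2}$ of
them. For the second, about $n^2/\ell$ pairs are decided by coin flips.
The probability that a given $H^\phi$ agrees with three quarters of
them is $e^{-\Omega(n^2/\ell)}$, and there are only $|V(H)|^n$ maps.

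Let $H_\ell$ be an outcome of $R_{\ell,N}$ with the following property:
for a uniformly random map $\phi:[q(\eps_\ell)]\to V(H_\ell)$, the
graph $H_\ell^\phi$ is within $1/10$ of $R_{\ell,q(\eps_\ell)}$ in
total variation. Most outcomes will do if $N$ is large. Let $\PP$
consist of all graphs $H_\ell^\phi$. A certificate gives $\ell$ on the
empty tuple and $\phi$ on the nodes, and the verifier compares $G$ with
$H_\ell^\phi$ on $O(1/\eps)$ random pairs.

For $j>\ell$, the graph $H_j^\phi$ has a homomorphism into the
$j$-cycle, and so it has no $\ell$-cycle. Hence
$d_1(R_{\ell,n},\PP)\ge\eps_\ell$ with high probability. On the other
hand, $H_\ell^\phi\in\PP$ for a uniformly random
$\phi:[n]\to V(H_\ell)$, and the samples of size $q(\eps_\ell)$ from
these two random graphs are within $1/10$ in total variation.

(b) We may assume that $k(n)\le n$. Take a quasirandom sequence of
graphs $H_n$ with density $1/2$ and $k(n)$ nodes. Let the $n$-node
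members of $\PP$ be the graphs $H_n^\phi$. A verifier that knows $n$
can check the certificate $\phi$ as in (a). For random $\phi$, samples
of any fixed size from $H_n^\phi$ tend to those from the random graph
$G(n,1/2)$. But $\PP$ has at most $n^n$ members on $[n]$, so
$d_1(G(n,1/2),\PP)\ge1/3$ with high probability.
\end{proof}

\subsection{Alternation}

Consider games with $j$ moves made alternately by the prover and the
refuter, where a move can be any labeling with a given alphabet. We
write $\PP\in\Sigma_j$ if for every $\eps>0$ there is such a game, with
the prover starting, whose value on sufficiently large graphs $G$ is at
least $2/3$ if $G\in\PP$, and at most $1/3$ if $d_1(G,\PP)\ge\eps$. The
class $\Pi_j$ is defined in the same way, with the refuter starting.

We say that $F$ {\it $\delta$-covers} $G$ if there is a map
$\phi:V(F)\to V(G)$ such that $d_1(F,G^\phi)\le\delta$ and the image of
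a uniformly random node is within $\delta$ of uniform in total
variation. Informally, $F$ is close to a balanced blow-up of $G$. We
call $\PP$ {\it upward stable} if for every $\eps>0$ there is a
$\delta>0$ such that $d_1(F,\PP)<\eps$ whenever $G\in\PP$, both graphs
have at least $1/\delta$ nodes, and $F$ $\delta$-covers $G$. If the
last condition is replaced by ``$G$ $\delta$-covers $F$'', we call
$\PP$ {\it downward stable}. If it is replaced by ``$F$ and $G$
$\delta$-cover each other'', we call $\PP$ {\it stable}.

\begin{theorem}\label{THM:HIER}
{\rm (a)} $\Sigma_1=\Pi_1$ is the class of testable properties.

{\rm (b)} $\Sigma_2$ is the class of upward stable properties, and
$\Pi_2$ is the class of downward stable properties. Neither contains
the other.

{\rm (c)} For every $j\ge3$, $\Sigma_j=\Pi_j$ is the class of stable
properties.
\end{theorem}

Since $\Sigma_j\cup\Pi_j\subseteq\Sigma_{j+1}\cap\Pi_{j+1}$, it follows
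that both classes of the second level lie strictly between the first
level and the third. We need two lemmas. In both, the games are of the
alternating kind just described.

\begin{lemma}\label{LEM:NEC}
Fix a game with sample size $r$, and let $\delta$ be small in terms of
$r$. Suppose that $F$ $\delta$-covers $G$ and $|V(G)|\ge1/\delta$. If
the game has two moves and the prover starts, then
$v(F)\ge v(G)-O(r^2\delta)$. If $G$ also $\delta$-covers $F$, then
$|v(F)-v(G)|=O(r^2\delta)$ for any number of moves.
\end{lemma}

\begin{proof}
Deleting a $\beta$ fraction of the nodes changes the value by at most
$r\beta$, as long as $r$ nodes remain. This follows by backward
induction: moves can be restricted and extended freely, and the sample
meets a deleted node with probability at most $r\beta$.

Let $\phi$ be the covering map, and let $G_0$ be the subgraph of $G$
induced by its image, which has at least $(1-\delta)|V(G)|$ nodes. By
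this observation and \eqref{EQ:LIP}, it suffices to compare $G^\phi$
with $G_0$. Define a random injection $\sigma:V(G_0)\to V(F)$ by
choosing a uniform preimage of each node, independently. Then
$(G^\phi)^\sigma=G_0$. If $G$ also $\delta$-covers $F$, then
$|V(G)|\ge(1-\delta)|V(F)|$. So $G_0$ arises from $G^\phi$ by deleting
at most a $2\delta$ fraction of the nodes, which proves the second
assertion.

For the first, note that $\sigma$ maps a uniform node of $G_0$ to a
node within $2\delta$ of uniform. Also, $r$ independent uniform nodes
of $G_0$ are distinct with probability $1-O(r^2\delta)$. Hence $\sigma$
is $(r,O(r^2\delta))$-uniform. Given a move $L$ of the prover on $G_0$,
define a move $L'$ on $G^\phi$ by $L'(x)=L(\phi\circ x)$ if
$\phi\circ x$ has distinct entries, and arbitrarily otherwise. For
every reply $M$ we have $(G^\phi,L',M)^\sigma=(G_0,L,M^\sigma)$. So the
expected payoff of $(G^\phi,L',M)$ is within $O(r^2\delta)$ of the
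average over $\sigma$ of that of $(G_0,L,M^\sigma)$. This average is at
least what $L$ guarantees on $G_0$.
\end{proof}

\begin{lemma}\label{LEM:SUF}
Let $\FF$ be a graph property and $\delta>0$. There are a game with two
moves and a game with three moves, both started by the prover, whose
values are at least $2/3$ on all large members of $\FF$, and which have
the following property. If a large graph $F$ has value more than $1/3$,
then it $\delta$-covers some $H\in\FF$; in the game with three moves,
$H$ also $\delta$-covers $F$.
\end{lemma}

\begin{proof}
If $\FF$ is empty, use the payoff $0$. Otherwise the prover writes a
graph $H\in\FF$ on the empty tuple, and a map $\phi:V(F)\to V(H)$ on
the nodes. The refuter writes a set $A\subseteq V(H)$ on the empty
tuple, and a map $b:V(F)\to\N$ on the nodes. In the third move, if
there is one, the prover writes a map $h:V(H)\to\N$ on the empty tuple.
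Labels of the wrong form are read as default values. For a uniformly
random node $z$ of $F$, put
\[
a_1=d_1(F,H^\phi),\qquad
a_2=\Pr(\phi(z)\in A)-\frac{|A|}{|V(H)|},\qquad
a_3=\Pr\bigl(h(\phi(z))\ne b(z)\bigr),
\]
omitting $a_3$ if there are two moves. Let $\beta$ be a small constant
multiple of $\delta$. A sample whose size depends only on $\beta$
estimates all the $a_i$ within $\beta$ with probability at least $2/3$.
The payoff is $1$ if all estimates are at most $\beta$, and $0$
otherwise.

If $F\in\FF$, the prover takes an isomorphism for $\phi$, and then
$h=b\circ\phi^{-1}$. This makes all the $a_i$ zero. Conversely, suppose
that the value exceeds $1/3$, and take a first move that guarantees
more than $1/3$. Let the refuter choose $A$ to maximize $a_2$, and
choose $b$ injective. Some continuation has expected payoff more than
$1/3$, and in it all $a_i\le2\beta$. So $F$ $2\beta$-covers $H$. If
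there are three moves, then $\phi$ is injective on the set
$S=\{z:h(\phi(z))=b(z)\}$. This set contains at least a $1-2\beta$
fraction of $V(F)$, and $\phi(S)$ contains at least a $1-4\beta$
fraction of $V(H)$. Any extension of the inverse of $\phi|_S$ shows
that $H$ $O(\beta)$-covers $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:HIER}]
Exchanging the players and replacing the payoff by its complement
changes the value $v$ to $1-v$. So by Theorem \ref{THM:GAME}, the value
of any game with one move is estimable. A property in $\Sigma_1$ or
$\Pi_1$ is therefore verifiable with a one-letter alphabet, and hence
testable. The converse is clear, and (a) follows.

Let $\PP\in\Sigma_2$, and take the game for a given $\eps$. If $\delta$
is small enough and $F$ $\delta$-covers a member of $\PP$, both having
at least $1/\delta$ nodes, then $v(F)>1/3$ by Lemma \ref{LEM:NEC}. So
$d_1(F,\PP)<\eps$, and $\PP$ is upward stable. Exchanging the players
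shows that members of $\Pi_2$ are downward stable. The second assertion
of the lemma shows that members of all the classes are stable.

Conversely, let $\PP$ be upward stable or stable, and take $\delta$ for
a given $\eps$. Apply Lemma \ref{LEM:SUF} to the members of $\PP$ with
at least $1/\delta$ nodes. This gives $\PP\in\Sigma_2$ or
$\PP\in\Sigma_3$, respectively. If $\PP$ is downward stable or stable,
apply the lemma instead to the graphs $H$ with at least $1/\delta$
nodes and $d_1(H,\PP)\ge\eps$. Large members of $\PP$ then have value
at most $1/3$. Exchanging the players gives $\PP\in\Pi_2$ or
$\PP\in\Pi_3$, respectively.

It remains to separate $\Sigma_2$ from $\Pi_2$. Let $\PP_1$ be the
property that every node has a {\it twin}, another node with the same
neighborhood. Let $\PP_2$ be the property that the neighborhoods of any
two nodes differ in at least a third of the nodes; $G(n,1/2)$ has it
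with high probability. A member of $\PP_1$ with $n$ nodes contains at
least $n/3$ disjoint pairs of twins, so it differs from each member of
$\PP_2$ in at least $n^2/18$ pairs. Doubling every node of a member of
$\PP_2$ gives a member of $\PP_1$ that $0$-covers it. Hence $\PP_1$ is
not downward stable, and $\PP_2$ is not upward stable.

To see that $\PP_1$ is upward stable, let $F$ $\delta$-cover
$G\in\PP_1$ through $\phi$. A node of $G^\phi$ without a twin is the
only preimage of some class of twins of $G$, and this class contains a
node outside the image of $\phi$. So there are at most
$\delta|V(G)|=O(\delta)|V(F)|$ such nodes. Turning them into copies of
a node that has a twin, we obtain a member of $\PP_1$ within
$O(\delta)$ of $F$.

To see that $\PP_2$ is downward stable, let $G\in\PP_2$ have $n$ nodes
and $\delta$-cover $F$ through $\phi$. Let $S$ be the set of nodes at
which $G$ and $F^\phi$ differ in at most $\sqrt\delta\,n$ pairs. Then
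$|S|\ge(1-\sqrt\delta)n$. So $\phi(S)$ misses an $O(\sqrt\delta)$
fraction of $V(F)$, and the neighborhoods in $F$ of any two of its
nodes differ in at least a $1/3-O(\sqrt\delta)$ fraction of $V(F)$.
Redraw each pair inside $\phi(S)$ with probability $\eps/2$, and each
other pair with probability $1$, using independent fair coins. Now any
two neighborhoods differ in an expected fraction at least
$1/3+\eps/12-O(\sqrt\delta)$ of the nodes. If $\delta$ is small and $F$
has at least $1/\delta$ nodes, then by Hoeffding's inequality and the
union bound some outcome lies in $\PP_2$ and has distance less than
$\eps$ from $F$.
\end{proof}

\section{Concluding remarks}

Our results give no bound on the sample size, and by Proposition
\ref{PROP:NOBOUND} none exists in this generality. So they do not
replace the explicit bounds known for finitely many colors. In the
proof, the loss of effectiveness occurs in \eqref{EQ:STEP}, where the
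number $M$ depends on the limit. It would be interesting to know which
conditions on a verifier with an infinite alphabet lead to good bounds.

The proof of Theorem \ref{THM:PLANT} takes $G_n$ much larger than
$F_m$, and the main proof then runs the verifier designed for $G_n$ on
a graph of the size of $F_m$. This is the only place where it matters
that the verifier does not know the number of nodes. With a fixed
number of colors this assumption can be dropped \cite{GS}, and
Proposition \ref{PROP:NOBOUND} shows that it cannot be dropped for any
number of colors tending to infinity.

\end{document}
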